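# Metric entropy and sharp Calderón–Zygmund estimates in multiscale elliptic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the $L^p$ norm of $f\mapsto\nabla u$, where $-\operatorname{div}(A\nabla u)=\operatorname{div}f$, by a power of one packing number of the set of translates of $A$. If the metric entropy of this set is integrable, we prove the weak type $(1,1)$ estimate and the Lipschitz estimate, both up to the boundary. Thus the uniform Calderón–Zygmund theorem of Niu and Zhuge holds for merely continuous coefficients with infinitely many unseparated scales. We find necessary and sufficient conditions for the endpoint estimates in two natural classes of coefficients. For large $p$, we show that the best constant for $n$ scales is $n^{\Theta(n)}$.

## 1. Introduction

Let $d\ge2$ and $m\ge1$. Throughout, $A(x)$, $x\in\mathbb R^d$, is a measurable field of linear maps of $\mathbb R^{m\times d}$ with
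$$\xi\cdot A\xi\ge\Lambda|\xi|^2,\qquad |A\xi|\le\Lambda^{-1}|\xi|. \tag{1.1}$$
Put $\mathcal L=-\operatorname{div}(A\nabla)$. For a bounded domain $\Omega$ and $f\in L^2(\Omega)$, let $T_Af=\nabla u$, where $u\in H_0^1(\Omega;\mathbb R^m)$ solves $\mathcal Lu=\operatorname{div}f$. We write $\|T_A\|_p$ for the norm of $T_A$ on $L^p(\Omega)$, $\langle\cdot\rangle_E$ for the average over $E$, and $\|y\|$ for the sup-norm distance from $y$ to the integer lattice.

The main examples are
$$A(x)=\mathcal A\Big(\frac x{\varepsilon_1},\dots,\frac x{\varepsilon_n}\Big),\qquad A(x)=\mathcal A(Mx),\qquad A(x)=\mathcal A\Big(\frac x{\varepsilon_1},\frac x{\varepsilon_2},\dots\Big). \tag{1.2}$$
Here $\mathcal A$ satisfies (1.1) and is continuous on $(\mathbb T^d)^n$, $\mathbb T^k$ or $(\mathbb T^d)^{\mathbb N}$, respectively. The scales $\varepsilon_i>0$ and the matrix $M\in\mathbb R^{k\times d}$ are arbitrary. An estimate is *uniform* if its constant does not depend on them.

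### 1.1. The best previously known results

* Niu and Zhuge [NZ] proved that $\|T_A\|_p$ is uniformly bounded for $1<p<\infty$ in $C^1$ domains, for $n$ scales, provided that
$$|\mathcal A(y)-\mathcal A(y')|\le L\big(|y_1-y_1'|+\dots+|y_n-y_n'|\big)^\tau. \tag{1.3}$$
The same holds for Hölder $\mathcal A$ on $\mathbb T^k$.
* Niu, Wang, Xu and Zhuge [NWXZ] recently proved the uniform interior Lipschitz estimate for Hölder $\mathcal A$ on $\mathbb T^k$, settling a conjecture of Niu and Zhuge. They remark that it extends to systems and to the boundary. Their constant depends on $k$, and their proof uses [NZ].
* Shen, Xu and Zhuge [SXZ] treated infinitely many scales, with
$$\mathcal A=\sum_{\ell\ge1}\mathcal A_\ell(y_1,\dots,y_\ell),\qquad |\mathcal A_\ell|\le b_\ell,\quad |\nabla_{y_i}\mathcal A_\ell|\le b_\ell . \tag{1.4}$$
They proved interior and boundary Lipschitz estimates when $\sum\ell^{1+\gamma}b_\ell<\infty$ for some $\gamma>0$ and the scales satisfy a quantitative separation condition.
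* For a fixed Hölder almost periodic field, Armstrong and Shen [AS] proved Lipschitz estimates when
$$\rho_1(R):=\sup_h\inf_{|h'|\le R}\|A(\cdot+h)-A(\cdot+h')\|_\infty\le C(\log R)^{-\gamma},\qquad \gamma>5/2 .$$

### 1.2. New results

Let $\rho(h)=\|A(\cdot+h)-A\|_{L^\infty(\mathbb R^d)}$. Let $N_A(\delta)\in[1,\infty]$ be the largest number of translates of $A$ whose mutual $L^\infty$ distances exceed $\delta$, and set
$$\mathcal E(A)=\int_0^\infty\log N_A(\delta)\,d\delta .$$
Note that $N_A(\delta)=1$ for $\delta\ge2/\Lambda$. Both quantities are unchanged by dilating $A$ and by passing to the adjoint $A^*$.

**Theorem 1.** *Let $\Omega$ be a bounded $C^1$ domain and $1<p<\infty$. There are $\delta,C>0$, depending only on $d,m,\Lambda,p,\Omega$, such that*
$$\|T_A\|_p\le C\,N_A(\delta)^C .$$

**Theorem 2.** *Let $\Omega$ be a bounded $C^{1,\beta}$ domain, $0<\beta<1$, and let $\mathcal E(A)<\infty$. The following hold with $K=Ce^{C\mathcal E(A)}$, where $C=C(d,m,\Lambda,\beta,\Omega)$.*

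*(a) For $f\in L^2(\Omega)$, $t>0$ and $1<p<\infty$,*
$$|\{|T_Af|>t\}|\le \frac Kt\|f\|_{L^1(\Omega)},\qquad \|T_A\|_p\le K\frac{p^2}{p-1}.$$

*(b) Let $B$ be a ball of radius $R\le\operatorname{diam}\Omega$. Suppose $u\in H^1(2B)$ satisfies $\mathcal Lu=F+\operatorname{div}f$ in $2B\cap\Omega$ and $u=g$ on $2B\setminus\Omega$. Then*
$$\|\nabla u\|_{L^\infty(B)}\le K\big(\langle|\nabla u|^2\rangle_{2B}^{1/2}+D\big),$$
*where $D=\|\nabla g\|_\infty+R^\beta\big([\nabla g]_{C^\beta}+[f]_{C^\beta}+\|F\|_{L^{d/(1-\beta)}}\big)$, with norms taken on $2B$.*

**Theorem 3.** *For the fields (1.2), the following bounds are uniform.*

1. *For every continuous $\mathcal A$, $N_A(\delta)\le C(\mathcal A,\delta)$. Hence $\|T_A\|_p$ is uniformly bounded for $1<p<\infty$ in $C^1$ domains.*
2. *If $|\mathcal A(y)-\mathcal A(y')|\le\omega(\|y-y'\|)$ on $\mathbb T^k$, with $\omega$ nondecreasing, then $\mathcal E(A)\le k\sum_{l\ge0}\omega(2^{-l})$. So Theorem 2 holds uniformly under the Dini condition.*
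3. *Under (1.4), $\mathcal E(A)\le C\sum_\ell\ell\log(\ell+1)\,b_\ell$.*
4. *Let $L_1\ge L_2\ge\dots\ge0$ and $0<\tau\le1$. If*
$$|\mathcal A(y)-\mathcal A(y')|\le\sum_iL_i\|y_i-y_i'\|^\tau, \tag{1.5}$$
*then $\mathcal E(A)\le C(d,\tau)\sum_i iL_i$.*

**Theorem 4 (sharpness).** *Let $m=1$, $0<\Lambda<1$ and $\Omega=B(0,1/4)$.*

*(a) Fix $L>0$ and $\tau\in(0,1]$. Let $C_n(p)$ be the supremum of $\|T_A\|_p$ over all $\mathcal A$ satisfying (1.3) and all $\varepsilon\in(0,1]^n$. There are $c,C,p_0,n_0>0$, depending only on $d,\Lambda,L,\tau$, such that*
$$n^{cn}\le C_n(p)\le p\,n^{Cn}\qquad(p\ge p_0,\ n\ge n_0).$$

*(b) Over the class (1.5), with arbitrary scales, $\|T_A\|_p$ is bounded for every $p\in(1,\infty)$ if and only if $\sum L_i<\infty$. The weak $(1,1)$ estimate and the Lipschitz estimate each hold with one constant for the class if and only if $\sum iL_i<\infty$.*

*(c) Let $k\ge d$ and let $\omega$ be a concave modulus of continuity. Each of these two endpoint estimates holds with one constant for the class in Theorem 3(2) if and only if $\int_0^1\omega(t)\,dt/t<\infty$.*

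These results improve the earlier ones as follows.

* From [NZ] we remove Hölder continuity and the finiteness of the number of scales. We add the endpoint $p=1$ and determine the growth in $n$.
* The Lipschitz theorem of [NWXZ] is extended to the optimal modulus of continuity and to infinitely many frequencies.
* From the Lipschitz theorems of [SXZ] we remove scale separation, and we weaken the decay assumption. Their additional slow variable is covered by replacing it locally with a periodic Lipschitz function of $x$.
* The condition $\gamma>5/2$ of [AS] is relaxed to $\gamma>1$ (Remark 5.1).

We treat only the Dirichlet problem.

**Method and credit.** We use neither Diophantine approximation nor induction on the number of scales. The main new points are Lemmas 2.1 and 2.2: entropy bounds the number of scales at which new translates of $A$ appear, and the correctors oscillate only at those scales.

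A count of occupied Fourier bands on $\mathbb T^k$, a Littlewood–Paley decomposition of correctors and a non-monotone Dini criterion appear in [NWXZ]. Comparing regularized correctors with their translates follows [S3, AGK]. The excess iteration comes from [AL, ASm, AS], and the good-$\lambda$ argument from [CP, S1]. Deriving boundary $L^p$ bounds from boundary Hölder bounds follows [S2]. The examples are built on that of Meyers [M].

**Conventions.** We write $G(x,r)=\langle|\nabla u|^2\rangle_{B(x,r)}^{1/2}$ and $D_hF=F(\cdot+h)-F$. Functions in $H_0^1$ are extended by zero. A *solution in a ball $B$* is a function $u\in H^1(B)$ with $\mathcal Lu=0$ in $B\cap\Omega$. Fix a small $r_0(\Omega)>0$. A ball $B(x,r)$ is *regular* if it lies in $\Omega$, or if $x\in\partial\Omega$ and $r\le r_0$.

We use the following classical facts; see [GM, S4].

* For bounded measurable coefficients: Meyers' estimate, and Caccioppoli's inequality with an $L^1$ average on the right, in the interior and at the boundary.
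* For constant coefficients: interior $W^{2,p}$ estimates, local $W^{1,p}$ estimates in $C^1$ domains, and local Schauder estimates in $C^{1,\beta}$ domains.

## 2. Counting scales

The function $\rho$ is even, subadditive and at most $2/\Lambda$. For $0<\ell\le R$ define
$$a(\ell,R)=\sup_{|h|\le R}\ \inf_{|h'|\le\ell}\rho(h-h').$$
This is nonincreasing in $\ell$ and nondecreasing in $R$, and $a(\ell,\ell)=0$. With an integer $k_0=k_0(d)\ge1$ fixed in Lemma 2.2, put
$$\alpha_j=a(2^{j-k_0},2^j),\qquad j\in\mathbb Z .$$

**Lemma 2.1.** *Let $N=N_A(\delta)<\infty$.*

*(a) $\#\{j:\alpha_j>\delta\}\le(k_0+1)\log_2N$. Consequently $\sum_j\alpha_j\le C\mathcal E(A)$.*

*(b) Every finite interval of integers can be partitioned into at most $2\log_2N+1$ intervals $[i,j]$ with $a(2^i,2^j)\le\delta$.*

*Proof.* Suppose $a(\ell_\nu,R_\nu)>\delta$ for $1\le\nu\le k$, where $\ell_{\nu+1}\ge2R_\nu$. We claim that $2^k\le N$.

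Choose $|h_\nu|\le R_\nu$ with $\rho(h_\nu-h')>\delta$ for all $|h'|\le\ell_\nu$. The $R_\nu$ at least double at each step, so $\sum_{\mu<\nu}|h_\mu|\le\ell_\nu$. The sums of the $h_\nu$ over two different subsets of $\{1,\dots,k\}$ therefore differ by $\pm(h_\nu-h')$ with $|h'|\le\ell_\nu$, where $\nu$ is the largest index at which the subsets differ. The $2^k$ corresponding translates of $A$ are more than $\delta$ apart. This proves the claim.

For (a), apply the claim in each residue class modulo $k_0+1$, and then integrate in $\delta$.

For (b), choose maximal admissible intervals $[i_\nu,i_{\nu+1}-1]$ successively from the left. For all but the last we have $a(2^{i_\nu},2^{i_{\nu+1}})>\delta$. Apply the claim to the odd $\nu$. ∎

Let $\|F\|_*=\sup_x\|F\|_{L^2(B(x,1))}$. Fix a real Schwartz function $\varphi$ with $\hat\varphi=1$ on $B(0,1)$ and $\operatorname{supp}\hat\varphi\subset B(0,2)$. Put
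$$\varphi_r=r^{-d}\varphi(\cdot/r),\qquad S_jF=\varphi_{2^j}*F,\qquad P_j=S_j-S_{j+1}.$$
Note that $\varphi_r*\varphi_{r/2}=\varphi_r$.

**Lemma 2.2.** *If $k_0(d)$ is large enough, the following holds. If $\|F\|_*<\infty$ and $\|D_hF\|_*\le\rho(h)$ for all $h$, then*
$$2^j\|\nabla S_jF\|_*+\|P_jF\|_*\le C\alpha_j\qquad(j\in\mathbb Z).$$

*Proof.* Let $r=2^j$, $V=S_jF$ and $\mu=\sup_{|h|\le r}\|D_hV\|_*$. Then $\|D_hV\|_*\le(1+|h|/r)\mu$ for all $h$. Since
$$\nabla V=\int (D_{-h}V)\,\nabla\varphi_{r/2}(h)\,dh,$$
we get $r\|\nabla V\|_*\le C_d\,\mu<\infty$.

For $|h|\le r$ and $|h'|\le2^{-k_0}r$,
$$\|D_hV\|_*\le\|D_{h-h'}V\|_*+\|D_{h'}V\|_*\le\|\varphi\|_{L^1}\rho(h-h')+2^{-k_0}r\|\nabla V\|_* .$$
Thus $\mu\le C\alpha_j+2^{-k_0}C_d\,\mu$. Choosing $2^{k_0}\ge2C_d$ gives $r\|\nabla V\|_*\le C\alpha_j$. Finally, $P_jF=V-\varphi_{2r}*V$ has norm at most $Cr\|\nabla V\|_*$. ∎

The spectrum of $P_jF$ lies in $\{2^{-j-1}\le|\xi|\le2^{1-j}\}$. Hence there are Schwartz kernels $k_{j,l}$ with
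$$P_jF=\sum_{l=1}^d\partial_l(k_{j,l}*P_jF),\qquad\|k_{j,l}\|_{L^1}\le C2^j. \tag{2.1}$$

## 3. Approximation by constant coefficients

With $\sigma=\sigma(d,m,\Lambda,\Omega)\in(0,1/2)$ determined below, set
$$e_j=\sum_{i\le j}2^{-\sigma(j-i)}\alpha_i .$$
Then $e_j\le C$ and
$$\sum_je_j\le C\sum_j\alpha_j\le C\mathcal E(A). \tag{3.1}$$
The error in the next result is linear in $e_j$. The sharp conditions depend on this.

**Proposition 3.1.** *Let $\Omega$ be $C^1$, $r=2^j$, and $B(x,2r)$ regular. Let $u$ be a solution in $B(x,2r)$ that agrees with an affine function outside $\Omega$. Then there are a constant $\bar A$, with $|\bar A|\le C$ and $\xi\cdot\bar A\xi\ge\frac\Lambda2|\xi|^2$, and $v\in H^1(B(x,r))$ such that*
$$\operatorname{div}(\bar A\nabla v)=0\ \text{ in }\Omega\cap B(x,r/2),\qquad v=u\ \text{ outside }\Omega,$$
$$\langle|\nabla v|^2\rangle^{1/2}_{B(x,r)}\le CG(x,2r),\qquad\langle|u-v|\rangle_{B(x,r)}\le Cr\,e_j\,G(x,2r).$$

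*Proof.* By translation and dilation assume $x=0$ and $j=0$. Write $B_t=B(0,t)$ and $U=B_1\cap\Omega$. Normalize $G(0,2)=1$, and subtract a constant so that $\|u\|_{H^1(B_2)}\le C$.

In the boundary case $|B_2\setminus\Omega|\ge c$, so the affine function has bounded slope. In both cases, Meyers' estimate gives $\|\nabla u\|_{L^s(B_1)}\le C$ for some $s>2$. Define $b$ by $1/s+1/b=1/2$.

We may assume that $e_0$ is smaller than a fixed constant. Otherwise take $\bar A=I$, let $v$ be the affine function (or $0$ in the interior case), and use Poincaré's inequality.

*Step 1: correctors.* If $\|g\|_*<\infty$, the equation $z-\operatorname{div}(A^*\nabla z)=\operatorname{div}g$ in $\mathbb R^d$ has a unique solution with $\|z\|_*+\|\nabla z\|_*<\infty$, and this quantity is at most $C\|g\|_*$. The estimate follows by testing with $e^{-c|y-y_0|}z$ for small $c$. Existence follows by truncating $g$.

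For $\xi\in\mathbb R^{m\times d}$, let $\chi_\xi$ be the solution with $g=A^*\xi$. Put $J_\xi=A^*(\xi+\nabla\chi_\xi)$, so that $\operatorname{div}J_\xi=\chi_\xi$. We regard $\chi$, $\nabla\chi$ and $J$ as fields of linear maps acting on $\xi$.

The function $D_h\chi_\xi$ solves the same equation with $g=(D_hA^*)(\xi+\nabla\chi_\xi(\cdot+h))$. Hence each $F\in\{\chi,\nabla\chi,J\}$ satisfies
$$\|F\|_*\le C,\qquad\|D_hF\|_*\le C\rho(h).$$

Set $\chi_0=S_0\chi$ and $J_0=S_0J$. For $i\le-1$ set $\chi_i=P_i\chi$ and $J_i=P_iJ$. Then $\chi=\sum_{i\le0}\chi_i$ in $H^1_{\rm loc}$, $J=\sum_{i\le0}J_i$ in $L^2_{\rm loc}$, and $\operatorname{div}J_i=\chi_i$. Lemma 2.2 and (2.1) give
$$\|\nabla\chi_i\|_*+2^{-i}\|\chi_i\|_*\le C\alpha_i\qquad(i\le0), \tag{3.2}$$
where for $\|\chi_0\|_*$ we used $\chi_0=\operatorname{div}J_0$. They also give, for $i\le-1$ and scalar $\psi\in H^1_0(B_1)$,
$$\|J_i\|_*\le C\alpha_i,\qquad\Big|\int J_i\psi\Big|\le C2^i\alpha_i\|\nabla\psi\|_{L^2}. \tag{3.3}$$

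Define $\bar A^*=J_0(0)$. Since $J_0=\varphi_{1/2}*J_0$, we have $|\bar A|\le C$ and $\|\nabla J_0\|_\infty\le C\|\nabla J_0\|_*$. Therefore
$$|J_0-\bar A^*|\le C\alpha_0\quad\text{on }B_1. \tag{3.4}$$

*Step 2: ellipticity.* Fix $0\le\psi\in C_c^\infty(B_1)$ with $\int\psi=1$, and let $|\xi|=1$. By (3.2), $\|\chi\|_*\le Ce_0$. Jensen's inequality and integration by parts give
$$\int\psi\,(\xi+\nabla\chi_\xi)\cdot J_\xi\ge\Lambda\Big|\xi+\int\psi\nabla\chi_\xi\Big|^2\ge\Lambda-Ce_0 .$$
By (3.3) and (3.4), $\int\psi\,\xi\cdot J_\xi=\xi\cdot\bar A\xi+O(e_0)$. Also
$$\int\psi\nabla\chi_\xi\cdot J_\xi=-\int\psi|\chi_\xi|^2-\int(\chi_\xi\otimes\nabla\psi)\cdot J_\xi\le Ce_0 .$$
Hence $\xi\cdot\bar A\xi\ge\Lambda-Ce_0\ge\Lambda/2$.

*Step 3: duality.* Fix $\zeta\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. Define $w\in H_0^1(U)$ by
$$\int\bar A\nabla w\cdot\nabla\phi=\int\bar A\nabla u\cdot\nabla(\zeta\phi)\qquad\text{for all }\phi\in H_0^1(U).$$
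Then $v=u-w$ has all the required properties, provided that $\|w\|_{L^1}\le Ce_0$.

Given $g$ with $|g|\le1$, let $\phi\in H_0^1(U)$ solve $-\operatorname{div}(\bar A^*\nabla\phi)=g$, and put $\Phi=\nabla(\zeta\phi)$. Then $\int w\cdot g=\int\nabla u\cdot\bar A^*\Phi$. It suffices to prove
$$\Big|\int\nabla u\cdot\bar A^*\Phi\Big|\le Ce_0. \tag{3.5}$$

We first approximate $\Phi$. The constant-coefficient theory gives $\|\phi\|_{W^{1,2b}(B_{7/8})}\le C$. For $t\le1/8$, take a cutoff $\eta_t$ with $|\nabla\eta_t|\le C/t$ that vanishes where $\operatorname{dist}(\cdot,\Omega^c)\le t$ and equals $1$ where this distance exceeds $2t$. Hölder's inequality, and interior $W^{2,b}$ estimates on balls of radius $t/2$, give
$$\|(1-\eta_t)\Phi\|_{L^b}\le Ct^{1/(2b)},\qquad\|\nabla(\eta_t\Phi)\|_{L^b}\le C/t .$$
For $i\le0$ take $t=\frac18\,2^{i/(4d+8)}$, and let $\Phi_i$ be the mollification of $\eta_t\Phi$ at scale $t^2$. With $\sigma=1/(2b(4d+8))$, we obtain
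$$\Phi_i\in C_c^\infty(U),\qquad\|\Phi-\Phi_i\|_{L^b}\le C2^{\sigma i},\qquad\|\Phi_i\|_{C^2}\le Ct^{-2(d+2)}\le C2^{-i/2}. \tag{3.6}$$

*Step 4: proof of (3.5).* Test $\mathcal Lu=0$ with $\zeta\phi+\sum_{i=-k}^0\chi_i\Phi_i\in H^1_0(U)$. The gradient of this function is
$$(I+\nabla S_{-k}\chi)\Phi+\sum_{i=-k}^0\big[(\nabla\chi_i)(\Phi_i-\Phi)+\chi_i\nabla\Phi_i\big].$$
Use (3.2), (3.6) and Hölder's inequality with exponents $s,2,b$, and let $k\to\infty$. This yields
$$\Big|\int\nabla u\cdot J\Phi\Big|\le C\sum_{i\le0}\alpha_i(2^{\sigma i}+2^{i/2})\le Ce_0. \tag{3.7}$$

Now let $i\le-1$. In the same way, $|\int\nabla u\cdot J_i(\Phi-\Phi_i)|\le C2^{\sigma i}\alpha_i$. Since $\operatorname{div}J_i=\chi_i$,
$$\int\nabla u\cdot J_i\Phi_i=-\int u\cdot\chi_i\Phi_i-\sum_{l=1}^d\int u\cdot(J_i\,\partial_l\Phi_i)\mathbf e_l ,$$
where $\mathbf e_l$ are the coordinate vectors. The first term is $O(2^{i/2}\alpha_i)$ by (3.2). So is the second, by (3.3), because $\|u\otimes\nabla\Phi_i\|_{H^1}\le C2^{-i/2}$.

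Summing over $i\le-1$ and using (3.4), we get $|\int\nabla u\cdot(J-\bar A^*)\Phi|\le Ce_0$. Together with (3.7), this proves (3.5). ∎

## 4. From local bounds to weak type bounds

The next lemma is an endpoint form of Shen's criterion [S1]. As in [DM], the Calderón–Zygmund decomposition is adapted to the operator. Here we arrange that the bad part contributes nothing outside the exceptional set.

**Lemma 4.1.** *Let $2<q\le\infty$ and $K\ge1$. Suppose that*
$$|B|^{-1/q}\|\nabla v\|_{L^q(B)}\le K\langle|\nabla v|^2\rangle_{2B}^{1/2} \tag{4.1}$$
*for every ball $B$ and every $v\in H_0^1(\Omega)$ with $\operatorname{div}(A^*\nabla v)=0$ in $\Omega\cap2B$. Then, with $q'$ the conjugate exponent,*
$$|\{|T_Af|>t\}|\le CK^2t^{-q'}\int_\Omega|f|^{q'}\qquad(f\in L^2(\Omega),\ t>0).$$

*Proof.* Extend $f$ by zero. Let $O$ be the open set where the Hardy–Littlewood maximal function of $|f|^{q'}$ exceeds $t^{q'}$. Then $|O|\le Ct^{-q'}\int|f|^{q'}$, and $|f|\le t$ a.e. outside $O$. Take Whitney cubes $Q_i$ of $O$, with circumscribed balls $B_i$, such that the balls $2B_i$ lie in $O$ and have bounded overlap. Then $\langle|f|^{q'}\rangle_{Q_i}\le Ct^{q'}$.

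Let $X_i\subset L^2(\Omega\cap2B_i)$ consist of the restrictions of $\nabla v$, for $v$ as in the hypothesis with $B=B_i$. By (4.1), the functional $\nabla v\mapsto\int_{Q_i}f\cdot\nabla v$ has norm at most $CKt|Q_i|^{1/2}$ on $X_i$. So there is $g_i$, vanishing outside $\Omega\cap2B_i$, with
$$\|g_i\|_{L^2}\le CKt|Q_i|^{1/2},\qquad f1_{Q_i}-g_i\perp X_i .$$

If $h\in L^2(\Omega)$ vanishes on $2B_i$, then $T_A^*h=T_{A^*}h$ restricts to an element of $X_i$. Hence $T_A(f1_{Q_i}-g_i)=0$ outside $2B_i$.

Put $g=f1_{O^c}+\sum_ig_i$. The sum converges in $L^2$, and $\|g\|_{L^2}^2\le CK^2t^{2-q'}\int|f|^{q'}$. Since $T_Af=T_Ag$ outside $O$, the $L^2$ bound for $T_A$ and Chebyshev's inequality finish the proof. ∎

It suffices to verify (4.1) for radii at most $r_0$. Radii up to $\operatorname{diam}\Omega$ follow by covering. If a larger ball $B$ meets $\Omega$, then $\Omega\subset2B$ and $v=0$.

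## 5. Proof of Theorem 2

Let $u$ satisfy the conditions in (b) on a regular ball $B(x,R)$, and let $D$ be the norm of the data on that ball. We first prove
$$G(x,t)\le Ce^{C\mathcal E(A)}\big(G(x,R)+D\big)\qquad(0<t\le R). \tag{5.1}$$

Write $B_r=B(x,r)$. In the interior case, let $\mathcal P$ be the set of all affine functions and put $g=\Pi=0$. In the boundary case, let $\Pi$ be the first-order Taylor polynomial of $g$ at $x$, let $\nu$ be the normal at $x$, and let
$$\mathcal P=\{y\mapsto\Pi(y)+((y-x)\cdot\nu)\,z:\ z\in\mathbb R^m\}.$$
Define
$$H(r)=\min_{P\in\mathcal P}\ r^{-1}\langle|u-P|\rangle_{\Omega\cap B_r}.$$
Let $P_r$ be a minimizer, and put $p(r)=|\nabla P_r|$ and $Z(r)=H(r)+p(r)+D$. The Caccioppoli and Poincaré inequalities give
$$G(x,r/2)\le CZ(r),\qquad Z(r)\le C(G(x,r)+D). \tag{5.2}$$

Let $r=2^{j+2}\le R$ and $\epsilon(r)=e_j+(r/R)^\beta$. Let $u_1$ solve $\mathcal Lu_1=F+\operatorname{div}(f-f(x))$ in $\Omega\cap B_{r/2}$, with $u_1-(g-\Pi)\in H_0^1(\Omega\cap B_{r/2})$. The energy estimate gives
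$$\langle r^{-2}|u_1|^2+|\nabla u_1|^2\rangle_{B_{r/2}}^{1/2}\le C(r/R)^\beta D .$$
Apply Proposition 3.1 to $u-u_1$. We obtain a constant-coefficient solution $v$ in $\Omega\cap B_{r/8}$, equal to $\Pi$ outside $\Omega$, with
$$r^{-1}\langle|u-v|\rangle_{B_{r/4}}\le C\epsilon(r)Z(r).$$

Next apply the Schauder estimate to $v-P_r$. In the boundary case, the boundary rescaled to unit size is a graph over the tangent plane with $C^{1,\beta}$ norm $O(r^\beta)$. So the rescaled boundary values of $(v-P_r)/r$ have $C^{1,\beta}$ norm at most $Cr^\beta Z(r)\le C\epsilon(r)Z(r)$. In both cases,
$$r^\beta[\nabla v]_{C^\beta(\Omega\cap B_{r/16})}\le CH(r)+C\epsilon(r)Z(r).$$
The first-order Taylor polynomial of $v$ at $x$ belongs to $\mathcal P$. Therefore, for $\theta\le1/16$,
$$H(\theta r)\le C\theta^\beta H(r)+C_\theta\,\epsilon(r)Z(r).$$

Fix a dyadic $\theta$ with $C\theta^\beta\le1/2$. Comparing $P_{\theta r}$ with $P_r$ on $\Omega\cap B_{\theta r}$ gives $p(\theta r)\le p(r)+C_1H(r)$ for some $C_1\ge1$. Thus $Y=2C_1H+p+D$ satisfies
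$$Y(\theta r)\le(1+C\epsilon(r))\,Y(r).$$
Iterate from a dyadic $r\in(R/2,R]$. By (3.1), the product of the factors is at most $Ce^{C\mathcal E(A)}$. With (5.2), this proves (5.1).

To prove (b), let $x\in B\cap\Omega$ be a Lebesgue point of $|\nabla u|^2$. Put $r=\min(R,r_0)$ and $t=\operatorname{dist}(x,\partial\Omega)$. If $t\ge r/8$, apply (5.1) in $B(x,r/8)$. Otherwise let $z$ be a nearest boundary point. Apply (5.1) in $B(x,t)$, use $G(x,t)\le CG(z,2t)$, and apply (5.1) in $B(z,r/2)\subset2B$. This proves (b).

Part (b) for $A^*$ gives (4.1) with $q=\infty$. Lemma 4.1 then gives the weak $(1,1)$ bound. Marcinkiewicz interpolation with $L^2$ gives $\|T_A\|_p\le Ce^{C\mathcal E(A)}/(p-1)$ for $1<p\le3/2$. The same holds for $A^*$, so duality covers $p\ge3$. Interpolation covers the remaining exponents. ∎

**Remark 5.1.** The proof gives Theorem 2 with $\sum_j\alpha_j$ in place of $\mathcal E(A)$. If $A$ has modulus of continuity $\omega$, then for the field $A(\cdot/\varepsilon)$,
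$$\alpha_j\le\min\{\omega(2^j/\varepsilon),\ \rho_1(2^{j-k_0}/\varepsilon)\}.$$
So the conclusions hold uniformly in $\varepsilon$ whenever $\int_0^1\omega(t)\,\frac{dt}t+\int_1^\infty\rho_1(R)\,\frac{dR}R<\infty$.

## 6. Proof of Theorem 1

Fix $q>\max(p,p')$. Constants may now depend on $q$. We first show that each interval in Lemma 2.1(b), however long, costs only a constant factor.

**Lemma 6.1.** *There are $\delta,C>0$ with the following property. Let $\ell=2^i\le R=2^j$ and $a(\ell,R)\le\delta$. If $u$ is a solution in $B(x,4R)\subset\Omega$, then*
$$\langle G(\cdot,\ell)^q\rangle_{B(x,R)}\le C\,G(x,4R)^q .$$

*Proof. Step 1.* We claim that there is $C_1$ such that, for every $\eta>0$, one can choose $\delta>0$ and $\lambda_*\ge2$ with the following property. If $|z-x|\le R$ and $\lambda_*\ell\le r\le R/2$, there is $W\ge0$ with
$$G(\cdot,\ell)\le C_1G(z,3r)+W\ \text{ on }B(z,2r),\qquad\langle W^2\rangle^{1/2}_{B(z,2r)}\le\eta\,G(z,3r). \tag{6.1}$$

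Let $\theta\le1/100$ and $\lambda_*\ge1/\theta$, so that $\ell\le\theta r$. For each $h$ in $\Gamma=\ell\mathbb Z^d\cap B(0,\theta r)$, choose $g_h$ with $|g_h-h|\le\ell$ and $\rho(g_h)\le2\delta$. For $g=g_h$ we have $|g|\le2\theta r$ and
$$\mathcal L(D_gu)=\operatorname{div}\big((D_gA)\nabla u(\cdot+g)\big)\quad\text{in }B(z,2.9r).$$
Also $\|D_gu\|_{L^2(B(z,2.9r))}\le|g|\,\|\nabla u\|_{L^2(B(z,3r))}$. By Caccioppoli's inequality,
$$\langle|\nabla D_gu|^2\rangle_{B(z,2.5r)}^{1/2}\le C(\theta+\delta)G(z,3r).$$
Let $W(y)$ be the average over $h\in\Gamma$ of $\langle|\nabla D_{g_h}u|^2\rangle^{1/2}_{B(y,\ell)}$. Then $\langle W^2\rangle_{B(z,2r)}^{1/2}\le C(\theta+\delta)G(z,3r)$.

Let $y\in B(z,2r)$. The balls $B(y+g_h,\ell)$ have bounded overlap and lie in $B(y,3\theta r)$, and $\#\Gamma\ge c(\theta r/\ell)^d$. Hence
$$G(y,\ell)\le\frac1{\#\Gamma}\sum_{h\in\Gamma}G(y+g_h,\ell)+W(y)\le CG(y,3\theta r)+W(y).$$

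Apply Proposition 3.1 at $y$ with radius $2^k\in(r/4,r/2]$. The resulting $v$ satisfies $|\nabla v|\le CG(z,3r)$ on $B(y,r/16)$. Thus
$$G(y,3\theta r)\le\frac C{\theta r}\langle|u-v(y)|\rangle_{B(y,6\theta r)}\le C(1+\theta^{-d-1}e_k)\,G(z,3r).$$
We have $\alpha_l\le\delta$ for $i+k_0\le l\le j$, and $2^{k-i}\ge\lambda_*/4$. So $e_k\le C(\delta+\lambda_*^{-\sigma})$. Choose first $\theta$, and then $\delta$ and $\lambda_*$, so that $C(\theta+\delta)\le\eta$ and $\theta^{-d-1}e_k\le1$. This proves (6.1).

*Step 2.* Normalize $G(x,4R)=1$. Put $t=\lambda_*\ell$ and $B_0=\overline{B(x,R)}$, and define
$$\mathcal M(y)=\sup_{r\ge t}\big\langle G(\cdot,\ell)^21_{B(x,3R)}\big\rangle^{1/2}_{B(y,r)},\qquad E_\lambda=\{y\in B_0:\mathcal M(y)>\lambda\}.$$
The set $E_\lambda$ is relatively open, and $|E_\lambda|\le C\lambda^{-2}R^d$.

Let $\lambda\ge\lambda_0$, where $\lambda_0(d)$ is large. Apply Vitali's lemma to the balls $B(y,\operatorname{dist}(y,B_0\setminus E_\lambda))$, $y\in E_\lambda$. Enlarge each selected ball six times, and recenter it at a nearest point of $B_0\setminus E_\lambda$. This covers $E_\lambda$ by balls $B(z_k,r_k)$ with
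$$z_k\in B_0,\qquad\mathcal M(z_k)\le\lambda,\qquad\sum_kr_k^d\le C|E_\lambda|,\qquad r_k\le R/2 .$$

Let $y\in B(z_k,r_k)$. Radii $r\ge\max(r_k,t)$ contribute at most $2^{d/2}\lambda$ to $\mathcal M(y)$. Smaller radii occur only if $r_k>t$. In that case (6.1) applies to $B(z_k,r_k)$, and $G(z_k,3r_k)\le C\mathcal M(z_k)\le C\lambda$ by Fubini's theorem. The weak $(1,1)$ maximal inequality for $W^21_{B(z_k,2r_k)}$ now gives
$$|E_{C_2\lambda}\cap B(z_k,r_k)|\le C\eta^2r_k^d,$$
with $C$ and $C_2>1$ independent of $\eta$.

Summing over $k$ and fixing $\eta$ small, we get $|E_{C_2\lambda}|\le\frac12C_2^{-q}|E_\lambda|$ for $\lambda\ge\lambda_0$. Hence $\int_{B_0}\mathcal M^q\le CR^d$. Finally, $G(\cdot,\ell)\le C\lambda_*^{d/2}\mathcal M$ on $B_0$, again by Fubini's theorem. ∎

From now on $N=N_A(\delta)$, which we may assume finite.

**Interior estimate.** Let $u$ be a solution in $B(x,2r)\subset\Omega$. Choose $j_+$ with $r/32<2^{j_+}\le r/16$. For $j\le j_++1$ put
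$$I_j=\int_{B(x,\,r+5\cdot2^j)}G(y,2^j)^q\,dy .$$
If $i\le j\le j_+$ and $a(2^i,2^j)\le\delta$, then Fubini's theorem and Lemma 6.1 give
$$I_i\le C\int_{B(x,\,r+6\cdot2^j)}G(y,4\cdot2^j)^q\,dy\le CI_{j+1}.$$
In the last step we covered $B(0,4\cdot2^j)$ by boundedly many balls of radius $2^{j+1}$ centered in it.

By Lemma 2.1(b), $I_i\le C^{2\log_2N+1}I_{j_++1}$ for every $i\le j_+$. Letting $i\to-\infty$, Fatou's lemma yields
$$\langle|\nabla u|^q\rangle^{1/q}_{B(x,r)}\le CN^CG(x,2r). \tag{6.2}$$

**Boundary estimate.** Let $z\in\partial\Omega$ and $r\le r_0$. Let $u$ be a solution in $B(z,r)$ vanishing outside $\Omega$. For $t=2^{j+1}\le r$, combine Proposition 3.1, the $W^{1,4dq}$ estimate for $v$, and the Caccioppoli and Poincaré inequalities. For $\theta\le1/16$ this gives
$$G(z,\theta t)\le\frac C{\theta t}\langle|u|\rangle_{B(z,2\theta t)}\le C\big(\theta^{-1/(4q)}+\theta^{-d-1}e_j\big)G(z,t).$$
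Fix a small dyadic $\theta$, and then $c_0>0$, such that the factor on the right is at most $\theta^{-1/(2q)}$ whenever $e_j\le c_0$.

If $\alpha_i\le\delta$ for $j-k\le i\le j$, then $e_j\le C(\delta+2^{-\sigma k})$. Fix $k$ large, and decrease $\delta$ if necessary, so that this is at most $c_0$. By Lemma 2.1(a), at most $C\log N$ indices have $e_j>c_0$. At those indices use $G(z,\theta t)\le\theta^{-d/2}G(z,t)$. Iteration gives
$$G(z,t)\le CN^C(r/t)^{1/(2q)}G(z,r)\qquad(0<t\le r). \tag{6.3}$$

**Conclusion.** Let $B=B(x_0,r)$ with $r\le r_0$, and let $u$ be a solution in $2B$ vanishing outside $\Omega$. Put $t(x)=\frac18\min\{\operatorname{dist}(x,\partial\Omega),r\}$. For $x\in B\cap\Omega$,
$$G(x,2t(x))\le CN^C\big(r/t(x)\big)^{1/(2q)}G(x_0,2r).$$
This is trivial if $\operatorname{dist}(x,\partial\Omega)\ge r/4$. Otherwise it follows from (6.3) in $B(z,r/2)$, where $z$ is a nearest boundary point.

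Cover $B\cap\Omega$ by balls $B(x,t(x))$ with bounded overlap, and apply (6.2) in each. We get
$$\int_B|\nabla u|^q\le CN^CG(x_0,2r)^q\int_{2B\cap\Omega}\big(r/t(x)\big)^{1/2}dx\le CN^Cr^dG(x_0,2r)^q .$$
So (4.1) holds with $K=CN^C$, for both $A$ and $A^*$. By Lemma 4.1, $T_A$ and $T_{A^*}$ are of weak type $(q',q')$ with norm at most $CN^C$. Interpolation with $L^2$ and duality prove Theorem 1. ∎

## 7. Proof of Theorem 3

In each case $A=\mathcal A\circ\pi$, where $\pi$ is a homomorphism from $\mathbb R^d$ to a compact group. Suppose the group is partitioned into $N$ cells, with $\|\mathcal A(\cdot+y)-\mathcal A(\cdot+y')\|_\infty\le\delta$ whenever $y,y'$ lie in the same cell. Then $N_A(\delta)\le N$ for every $\pi$. Part (1) therefore follows from uniform continuity and Theorem 1.

For the other parts, suppose that $\log N_A(\delta_l)\le h_l$, where $0=h_0\le h_1\le\cdots$ and $\delta_l\to0$. Considering the first $l$ with $\delta_l\le\delta$, we see that $\log N_A(\delta)\le\sum_{l:\,\delta_l>\delta}(h_{l+1}-h_l)$. Hence
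$$\mathcal E(A)\le\sum_{l\ge0}(h_{l+1}-h_l)\,\delta_l. \tag{7.1}$$

(2) Cut $\mathbb T^k$ into cubes of side $2^{-l}$, and apply (7.1) with $h_l=kl\log2$ and $\delta_l=\omega(2^{-l})$.

(3) Take $\delta_0=2\sum b_\ell$. For $l\ge1$, cut each of the first $l$ tori into cubes of side $l^{-3}$. We may take
$$h_l=3d\,l\log l,\qquad\delta_l=Cl^{-2}\sum_\ell b_\ell+2\sum_{\ell>l}b_\ell .$$
Since $h_{l+1}-h_l\le C\log(l+2)$, the claim follows from (7.1).

(4) Take $\delta_0=\sum L_i$. For $l\ge1$ and $i\le l$, cut the $i$-th torus into cubes of side $1/\lceil(l/i)^{2/\tau}\rceil$. The number of cells is at most $\big(2^l(l^l/l!)^{2/\tau}\big)^d\le e^{Cl}$. Thus
$$N_A(\delta_l)\le e^{Cl},\qquad\delta_l=\sum_iL_i\min(1,i/l)^2. \tag{7.2}$$
Since $\sum_{l\ge0}\delta_l\le\sum_i(2i+1)L_i$, the claim follows from (7.1). ∎

## 8. Proof of Theorem 4

### 8.1. Upper bounds

Under (1.3), apply Theorem 3(2) with $k=nd$ and $\omega(t)=\min\{2/\Lambda,\,L(n\sqrt d\,t)^\tau\}$. This gives $\mathcal E(A)\le Cn\log(2n)$, and Theorem 2 gives the upper bound in (a).

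If $\sum L_i<\infty$, then $\delta_l\to0$ in (7.2), and Theorem 1 applies. The other sufficiency statements follow from Theorems 2 and 3.

### 8.2. Three tools for the lower bounds

The first tool shows that $n$ comparable periods can resolve an exponentially large range of lengths.

**Lemma 8.1.** *For $n\ge8$ and $0<\kappa\le10^{-8}$, there are $\lambda_1,\dots,\lambda_n\in[1,2]$ such that*
$$\sum_i\|\lambda_it\|\ge\kappa n\min(1,|t|)\qquad\text{for }|t|\le\kappa^{-n/2}.$$

*Proof.* For $|t|\le1/4$ the inequality holds for every choice. Choose the $\lambda_i$ independently and uniformly in $[1,2]$. For fixed $t\ge1/4$, the density of $\lambda_it$ modulo $1$ is at most $5$. By the formula for the volume of an $\ell^1$ ball,
$$\mathbb P\Big(\sum_i\|\lambda_it\|\le2\kappa n\Big)\le5^n\frac{(4\kappa n)^n}{n!}\le(55\kappa)^n .$$
Take a $\kappa/2$-net of $[1/4,\kappa^{-n/2}]$ with at most $2\kappa^{-n/2-1}$ points. The probability that this event occurs at some point of the net is at most $2(55\kappa^{3/8})^n<1$. Since $t\mapsto\sum_i\|\lambda_it\|$ is even and $2n$-Lipschitz, the lemma follows. ∎

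With $a=\kappa^{n/2}$ and $\varepsilon_i=a/\lambda_i$, we obtain
$$\sum_{i=1}^n\|(x-x')/\varepsilon_i\|\ge\kappa n\min(1,|x-x'|_\infty/a)\qquad(x,x'\in\Omega). \tag{8.1}$$

**Lifting a field.** Let $\pi$ map $\Omega$ to a space with pseudometric $\mathsf d$. Let $A$ be a symmetric matrix field on $\Omega$ satisfying (1.1) and $|A(x)-A(x')|\le d^{-1}\mathsf d(\pi x,\pi x')$. Then $A=\mathcal A\circ\pi$ on $\Omega$ for some $\mathcal A$ satisfying (1.1) and $|\mathcal A(y)-\mathcal A(y')|\le\mathsf d(y,y')$.

Indeed, extend each entry by McShane's formula $\inf_x\{A_{kl}(x)+d^{-1}\mathsf d(y,\pi x)\}$. Then project, in the Hilbert–Schmidt norm, onto the convex set of symmetric matrices with spectrum in $[\Lambda,\Lambda^{-1}]$.

**Explicit solutions.** Let $r=(x_1^2+x_2^2)^{1/2}$ and $\mathbf t=r^{-1}(-x_2,x_1,0,\dots,0)$. For $s\in C_c^\infty((0,1))$ with $0\le s\le1/4$, put
$$A=I-\big(2s(r)-s(r)^2+rs'(r)\big)\,\mathbf t\otimes\mathbf t,\qquad u=x_1\exp\int_r^1s(t)\,\frac{dt}t .$$
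In polar coordinates $u=\phi(r)\cos\vartheta$ with $r\phi'=(1-s)\phi$. So $r(r\phi')'=((1-s)^2-rs')\phi$, which is the equation $\mathcal Lu=0$. On $\Omega$ we have $|u|\le1$ and $|\nabla u|\le r^{-1/4}$. For $r$ below the support of $s$,
$$\nabla u=e^{S}\mathbf e_1,\qquad S=\int_0^1s(t)\,\frac{dt}t. \tag{8.2}$$

For $0<4a\le b\le1$, choose $\psi_{a,b}\in C_c^\infty((a,b))$ with values in $[0,1]$, equal to $1$ on $[2a,b/2]$, and with $r|\psi_{a,b}'|+r^2|\psi_{a,b}''|\le C$. For $s=\mu\psi_{a,b}$ we have
$$|A-I|\le C\mu,\qquad|A(x)-A(x')|\le C\mu\min(1,|x-x'|_\infty/a). \tag{8.3}$$
For sums of such functions with disjoint supports, the perturbations $A-I$ add. Condition (1.1) holds if every amplitude is at most a constant $\mu_0(\Lambda)\in(0,1/4]$.

Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $B(0,1/8)$. Then $\nabla(\zeta u)=T_Af$, where
$$f=-uA\nabla\zeta-\mathbf e_1\int_0^{x_1}(A\nabla u\cdot\nabla\zeta)(t,x_2,\dots,x_d)\,dt. \tag{8.4}$$
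This field satisfies $|f|\le C$ and vanishes on $B(0,1/8)$.

We claim that **both endpoint constants are at least $ce^S$**. For the Lipschitz estimate this follows from (8.2), since $\|\nabla u\|_{L^2(\Omega)}\le C$.

Let $K$ be the weak $(1,1)$ norm of $T_A$. Put $\nabla v=T_A(|B'|^{-1}1_{B'}\mathbf e_1)$ for a very small ball $B'$ about $0$. Then $\|\nabla v\|_{L^{1/2}(\Omega)}\le CK$. Away from $B'$, the function $v$ is a solution with zero boundary values. The reverse Hölder inequality, whose lower exponent may be decreased to $1/2$, gives $\|\nabla v\|_{L^2(\Omega\setminus B(0,1/8))}\le CK$. Since $T_A$ is self-adjoint, $e^S=\int f\cdot\nabla v\le CK$. This proves the claim.

### 8.3. Lower bounds

*(a)* For large $n$ take $\kappa=n^{-1/2}$, $a=n^{-n/4}$ and $s=\mu_0\psi_{a,1}$. By (8.1), (8.3) and lifting, $A$ agrees on $\Omega$ with an $n$-scale field for which
$$|\mathcal A(y)-\mathcal A(y')|\le\min\Big\{2/\Lambda,\ Cn^{-1/2}\sum_i|y_i-y_i'|\Big\}.$$
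This implies (1.3) for large $n$. For $p\ge4/\mu_0$, (8.2) and (8.4) give
$$\|T_A\|_p\ge c\,a^{2/p}(4a)^{-\mu_0}\ge c\,n^{\mu_0n/8}.$$

*(b)* Since $\|y\|\le\|y\|^\tau$, it suffices to treat $\tau=1$.

Suppose $\sum L_i=\infty$. Take $s=\mu_0\psi_{a,1}$ and all $\varepsilon_i=1$. Note that $\|x-x'\|=|x-x'|_\infty$ on $\Omega$. For every $a$, lifting applies with $\mathsf d=\sum_{i\le n}L_i\|y_i-y_i'\|$ once $n$ is large. Letting $a\to0$ shows that $\|T_A\|_p$ is unbounded for $p\ge4/\mu_0$.

Suppose $\sum iL_i=\infty$. Let $\kappa=10^{-8}$ and $a_l=\kappa^{2^{l-1}}$. For each $l\ge4$, choose the scales $\varepsilon_i$ with $2^l<i\le2^{l+1}$ by (8.1) with $n=2^l$. Then
$$\sum_{2^l<i\le2^{l+1}}L_i\|(x-x')/\varepsilon_i\|\ge\kappa\,2^lL_{2^{l+1}}\min(1,|x-x'|_\infty/a_l).$$
Take
$$s=\sum_{l=4}^{l_1}\mu_l\,\psi_{a_l,a_{l-1}},\qquad\mu_l=c\min(1,2^lL_{2^{l+1}}),$$
with $c=c(d,\Lambda)$ small. By (8.3) and lifting, $A$ agrees on $\Omega$ with a field in the class (1.5). Moreover $S\ge\sum_{l=4}^{l_1}2^l\mu_l$. Since $L_i$ is nonincreasing, $\sum iL_i=\infty$ implies $\sum4^lL_{2^{l+1}}=\infty$. So $S\to\infty$ as $l_1\to\infty$, and both endpoint constants are unbounded.

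*(c)* Here the obstruction is the classical small-scale one; compare [JMV]. Suppose $\int_0^1\omega(t)\,dt/t=\infty$. Take $Mx=(x,0)$ and
$$s=c\sum_{l=0}^{l_1}\omega(8^{-l})\,\psi_{8^{-l-1},\,8^{-l}}.$$
At most two summands contribute to $A(x)-A(x')$. So (8.3) and concavity give $|A(x)-A(x')|\le Cc\,\omega(\|x-x'\|)$ on $\Omega$. For small $c$, lifting applies with $\mathsf d(y,y')=\omega(\|y-y'\|)$. Since $S\ge c\log2\sum_{l\le l_1}\omega(8^{-l})\to\infty$, both endpoint constants are unbounded. ∎
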